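\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist{noitemsep}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\title{On the Worst-Case Fill of Minimum Degree Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum degree is the standard greedy heuristic for ordering a sparse symmetric
matrix before factorization. Solvers use its external degree form, most often
through the approximate minimum degree algorithm (AMD). To our knowledge, no
bound on the resulting fill better than the trivial $O(n^2)$ was known, even for
the square grid. We prove that there is an absolute constant $\varepsilon>0$ such
that minimum external degree and AMD produce $O(n^{2-2\varepsilon})$ fill on every
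planar graph and every two-dimensional mesh with elements of bounded size, however
ties are broken. We also show that small separators cannot replace planarity. On a
family of graphs of constant bandwidth, these two algorithms, classical minimum
degree, and minimum fill all produce $\Omega(n^2)$ fill under every tie-breaking
rule.
\end{abstract}

\section{Introduction}

Choosing an elimination order is the first step in solving a sparse symmetric
linear system by a direct method. The input is a graph $G=(V,E)$ with $n$
vertices. To \emph{eliminate} a vertex we turn its neighborhood into a clique and
delete the vertex; the added edges are the \emph{fill}. Given an order of $V$, let
$d(v)$ be the degree of $v$ at the moment it is eliminated. The \emph{width} of
the order is $\max_v d(v)$, its \emph{size} is $\sum_v (d(v)+1)$, and its
\emph{work} is $\sum_v (d(v)+1)^2$. The size is the number of nonzeros in the
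Cholesky factor, and the work is proportional to the number of arithmetic
operations. Trivially these quantities are at most $n$, $n^2$ and $n^3$.
Minimizing the size is NP-hard~\cite{Yan81}.

The \emph{minimum degree} algorithm (MD)~\cite{Mar57,TW67} repeatedly eliminates a
vertex of smallest degree. The \emph{minimum fill} algorithm (MF)~\cite{TW67}
eliminates a vertex that adds the fewest edges. Liu~\cite{Liu85} found that MD
gives better orders if the degree of $v$ does not count the vertices that have the
same closed neighborhood as $v$. We call this the \emph{minimum external degree}
algorithm (MED). The \emph{approximate minimum degree} algorithm (AMD) of Amestoy,
Davis and Duff~\cite{ADD96} replaces the external degree by an upper bound that is
cheaper to maintain, and it is the default in many solvers. See~\cite{GL89} for
the history, and~\cite{BK10,Wun21} for MD and MF as treewidth heuristics.

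The running time of minimum degree algorithms is well
understood~\cite{HEKP01,FMP18,CFF21,SKF26}. Much less has been proved about the
orders they find. Berman and Schnitger~\cite{BS90} showed that, with suitably bad
tie-breaking, MD produces $\Omega(n^{\log_3 4})$ fill on the torus. Cummings,
Fahrbach and Fatehpuria~\cite{CFF21} constructed sparse graphs on which every run
of MD has size $\tilde\Omega(n^2)$.

The classical test cases for an ordering algorithm are planar graphs and
two-dimensional meshes. On these, nested dissection~\cite{Geo73,LRT79} guarantees
size $O(n\log n)$ and work $O(n^{3/2})$. For the greedy algorithms we know of no
upper bound $o(n^2)$ on the size, even when $G$ is the square grid. That is, it
was open whether they can turn a planar system into a dense one.

We answer this question for the two external degree algorithms, and we determine
the worst-case ratio of all four algorithms on general graphs. All results hold
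for every tie-breaking rule.
\begin{itemize}
\item On planar graphs, and on two-dimensional meshes with elements of bounded
size, MED and AMD find orders of
  \begin{itemize}
  \item width $O(n^{1-\varepsilon})$,
  \item size $O(n^{2-2\varepsilon})$,
  \item work $O(n^{3-3\varepsilon})$,
  \end{itemize}
where $\varepsilon>0$ is an absolute constant (Theorem~\ref{thm:upper}). No bound
on the vertex degrees is assumed.
\item On a family of graphs of constant bandwidth, MD, MED, AMD and MF find orders
of width $\Omega(n)$, size $\Omega(n^2)$ and work $\Omega(n^3)$
(Theorem~\ref{thm:lower}). So their approximation ratio for the size is
$\Theta(n)$, and the upper bound does not extend to graphs of bounded treewidth.
\end{itemize}

The constant $\varepsilon$ that our proof gives is extremely small, so the upper
bound is qualitative. It does not cover MD and MF, whose worst case on planar
graphs remains open.

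\section{Preliminaries}

\subsection{Elements and Meshes}\label{sec:elements}

We use the standard element model of elimination~\cite{GL89}. A \emph{$k$-mesh}
consists of a vertex set $V$ and a family of distinct nonempty subsets, called
\emph{elements}, such that the elements cover $V$, each has at most $k$ vertices,
and the bipartite vertex--element \emph{incidence graph} is planar. Two vertices
are adjacent if they share an element. A planar graph is a $2$-mesh whose elements
are its edges and isolated vertices. The nine-point grid is a $4$-mesh.

Let $N[v]$ be the closed neighborhood of $v$. Vertices $u$ and $v$ are
\emph{twins} if $N[u]=N[v]$; in particular, $v$ is its own twin. A \emph{step}
eliminates a nonempty set $Z$ of pairwise twins. It \emph{merges} all elements
that meet $Z$, replacing them by one new element $N[z]\setminus Z$, where
$z\in Z$. An empty new element is dropped, and different elements may now coincide
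as sets. The set $Z$ and the merged elements form a connected subgraph of the
incidence graph, and the step contracts this subgraph. Hence the incidence graph
stays planar. A \emph{run} is a sequence of steps that eliminates all vertices.

The \emph{successor} of an element $e$ at a later moment is the element into which
$e$ has been merged, or $e$ itself if it has not been merged. The elements that
contain a remaining vertex $v$ are exactly the successors of the elements that
contained $v$ earlier.

An element is \emph{absorbed} if it is a subset of a present element that was
created at a later step, and \emph{active} otherwise. Active elements are distinct
as sets. Suppose that $e$ is absorbed because $e\subseteq f$. A step that merges
$e$ also merges $f$, and a step that merges $f$ but not $e$ creates a superset of
$e$. So $e$ stays absorbed until it is merged. Deleting $e$ changes neither the
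graph nor the active elements, now or later.

\subsection{Greedy Ordering Algorithms}

The \emph{external degree} $\ext(v)$ is the number of neighbors of $v$ that are
not twins of $v$. MED picks a vertex $v$ of minimum external degree and eliminates
all twins of $v$. This creates an element of size $\ext(v)$.

The \emph{supervariable} $T(v)$ is the set of vertices that lie in exactly the
same active elements as $v$. Its members are twins of $v$, and therefore
\begin{equation}\label{eq:D}
\ext(v)\;\le\;|N[v]\setminus T(v)|\;\le\;
D(v):=\sum_{e\ni v,\ e\text{ active}}|e\setminus T(v)| .
\end{equation}
The bound $D(v)$ is due to Gilbert, Moler and Schreiber~\cite{GMS92}. By AMD we
mean the algorithm of~\cite{ADD96} with aggressive absorption and with
supervariables $T(v)$. It gives $v$ the score
$|p\setminus T(v)|+\sum_{e\ne p}|e\setminus p|$, where $e$ ranges over the active
elements containing $v$ and $p$ is the newest of them, unless it knows a smaller
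upper bound on $|N[v]\setminus T(v)|$. It then eliminates a supervariable of
minimum score. We use only the fact that the score lies between
$|N[v]\setminus T(v)|$ and $D(v)$.

\begin{definition}
A step is a \emph{record} if it creates an element larger than all elements
created before. A run is \emph{greedy} if every record step creates an element of
size at most $\min_v D(v)$, where $D$ is evaluated just before the step.
\end{definition}

By~\eqref{eq:D}, all runs of MED and AMD are greedy. They remain greedy if the
vertices whose only active element is the new one are eliminated at once (mass
elimination), since such a step is not a record.

Fix a greedy run and an integer $t\ge k$. \emph{Checkpoint $t$} is the moment just
before the first step that creates an element of size greater than $t$, or the end
of the run if there is no such step. Let $n_t$ be the number of vertices that
remain at checkpoint $t$. Each of them has $D(v)>t$. So at checkpoint $t$ the
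following hold.
\begin{enumerate}[label=(C\arabic*)]
\item Every element has size at most $t$.
\item The active elements that contain a given vertex have total size greater than
$t$. In particular, there are at least two of them.
\item If exactly $r\ge1$ vertices have $A$ and $B$ as their only active elements,
then $|A|+|B|-2r>t$.
\end{enumerate}

\subsection{Planar Counting}

We need three standard consequences of Euler's formula. Graphs are drawn on the
sphere. A \emph{digon} is a face that is an open disc bounded by two parallel
edges.

\begin{lemma}\label{lm:euler}
\begin{enumerate}[label=(\alph*)]
\item A simple planar graph on $m$ nodes has at most $3m$ edges, and at most $2m$
if it is bipartite.
\item A family of distinct subsets of a $\nu$-element set whose incidence graph is
planar has total size at most $13\nu$.
\item In a loopless plane multigraph on $m$ nodes, all but at most $6m$ edges have
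digons on both sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is well known. In (b) there are at most $\nu$ singletons and at most
$3\nu$ pairs. If the larger sets have total size $S$, then $S\le2(\nu+S/3)$, so
$S\le 6\nu$.

For (c), connect the multigraph by adding bridges. We may assume that the result
has at least two edges. Then each of its faces of length $2$ is a digon of the
original multigraph. The face lengths $\ell$ satisfy $\sum(\ell-2)=2m-4$, so the
faces with $\ell\ge3$ have total length at most $3(2m-4)$.
\end{proof}

\section{Block Systems}\label{sec:blocks}

Our goal is to show that a greedy run eliminates a constant fraction of the
remaining vertices between checkpoints $\tau$ and $L\tau$, for some constant $L$.
If it does not, then, as we shall see, almost every vertex lies in at most two
large elements, and sizes almost add up when elements are merged. In this section
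we isolate this situation and prove that it cannot last long. In the definition
below, items stand for vertices, blocks stand for large elements, and time $j$
stands for checkpoint $j\tau$.

Let $W$ be a nonempty finite set of \emph{items}, each with two \emph{ends}. Every
item and every end has \emph{mass} $1/\tau$. Let $\mu=|W|/\tau$ be the total mass
of the items. For each \emph{time} $j=1,\dots,L$ we are given a partition of the
ends into \emph{blocks}. Every block of time $j<L$ is contained in a block of time
$j+1$, and the two ends of an item are never in the same block. We say that an
item \emph{joins} its two blocks.

For an item $v$, let $a_j(v)$ and $b_j(v)$ be the masses of the blocks of its
first and second end at time $j$. Let $s_j(v)$ be the mass of all items that join
these two blocks. All three quantities are nondecreasing in $j$. An item is
\emph{thin} at time $j$ if one of its blocks has mass less than $1$. Let
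$\sigma_j(v)$ be the mass of the items that, at time $j$, are thin and have an end
in one of the two blocks of $v$.

\begin{definition}\label{def:block}
The partitions form a \emph{block system of length $L$} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item Every block of time $j$ has mass at most $j$.
\item All items outside a set of mass at most $\mu/L^2$ are \emph{good}. A good
item $v$ satisfies $a_j(v)+b_j(v)\ge j-1$ for all $j$, and
\[
a_j(v)+b_j(v)-2s_j(v)\ge j-1-4\sigma_j(v)
\]
for all $j\ge3$ at which it is not thin.
\item Let $X$ be a set of blocks of time $j$, each of mass at least $1$, that lie
in $c$ blocks of time $L$. Then at most $2|X|+c$ pairs of blocks of $X$ are joined
by an item.
\end{enumerate}
\end{definition}

The two coefficients $2$ are what makes the proof work. The one in (B2) comes from
the external degree. The one in (B3) improves on the planar bound $3|X|$, because
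about $|X|$ edges of a planar graph must be reserved for the merges that are still
to come.

Throughout this section the constants hidden in $O(\cdot)$ are absolute.

\subsection{Small Blocks}

We first show that few blocks are much lighter than the current time. For an
integer $\theta\ge1$, let $u(\theta,j)$ be the mass of the items $v$ with
$\min(a_j(v),b_j(v))\le\theta$.

\begin{lemma}\label{lm:small}
In a block system, $u(\theta,j)=O(\theta^2\mu/j^2)$.
\end{lemma}
\begin{proof}
Suppose that $j\ge10\theta$. A \emph{chain} is a sequence
$B_{10\theta}\subseteq\dots\subseteq B_j$ in which $B_i$ is a block of time $i$ of
mass at least $i-2\theta\ge0.8i$. Let $\Lambda$ be the number of chains. Two such
blocks of time $i$ have total mass greater than $i+1$, so by (B1) they lie in
different blocks of time $i+1$. Hence different chains have different last blocks,
and $\Lambda\le 2\mu/(0.8j)$.

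Let $v$ be a good item counted by $u(\theta,j)$. One end of $v$ is in a block of
mass at most $\theta$ at all times up to $j$. By (B2), the blocks of the other end
form a chain. The first block of a chain has mass at most $10\theta$, so
\begin{equation}\label{eq:chains}
u(\theta,j)\le10\theta\Lambda+\mu/L^2 .
\end{equation}
This gives $u(\theta,j)\le26\theta\mu/j$, a bound that holds trivially for
$j<10\theta$ as well.

We now use this bound to improve the estimate of $\Lambda$. The lemma is trivial
for $j<100\theta$, so let $j\ge100\theta$ and $i=\lfloor j/2\rfloor$. From time
$i$ to time $j$ every chain gains mass at least $j/4$. From one time to the next
it gains at most $2\theta+1\le3\theta$. So every end that it gains was in a block
of mass at most $3\theta$ just before, and therefore also at time $i$. Different
chains gain different ends. Thus
\[
\Lambda j/4\le 2u(3\theta,i)=O(\theta\mu/j).
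\]
Substituting $\Lambda=O(\theta\mu/j^2)$ into~\eqref{eq:chains} proves the lemma.
\end{proof}

\begin{corollary}\label{cor:count}
At time $j$ there are $O(\theta\mu/j^2)$ blocks with mass in $[1,\theta]$. In
particular, there are $O(\mu/j)$ blocks of mass at least $1$.
\end{corollary}
\begin{proof}
At most $2u(2^{r+1},j)/2^r=O(2^r\mu/j^2)$ blocks have mass in $[2^r,2^{r+1})$. Sum
over all $r\ge0$ with $2^r\le\theta$. For the second claim take $\theta=j$.
\end{proof}

\subsection{Three Counts}

From now on let $K\ge2$ be an integer, $J=K^8$ and $L=K^9$. We consider only the
times $J\le j\le L$, and $\sum_j$ denotes the sum over this range.

An item is \emph{dust} if it is thin at time $J$. Every item that is thin at a
later time is dust. By Lemma~\ref{lm:small}, the dust has mass $O(\mu/J^2)$. An
item is \emph{clean} if it is good, it is not dust, and in each of its two blocks
of time $L$ the ends of dust items have mass at most $1$. Only $O(\mu/J^2)$ blocks
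violate the last condition, and each has mass at most $L$. So
\begin{equation}\label{eq:unclean}
\text{the items that are not clean have mass }O(L\mu/J^2)=O(\mu/K^7).
\end{equation}

The \emph{reduced mass} of a block is the mass of its ends that do not belong to
dust items. A block is \emph{solid} if its reduced mass is positive. Let $F_j$ be
the number of solid blocks of time $j$, and let $M=\sum_jF_j$. A solid block has
mass at least $1$, so $F_j=O(\mu/j)$ by Corollary~\ref{cor:count}.

For a clean item $v$, let $x_j(v)$ and $y_j(v)$ be the reduced masses of the
blocks of its first and second end, each increased by $12$. The shift absorbs the
additive errors. Indeed, $\sigma_j(v)\le2$, and the mass of each block of $v$
exceeds its reduced mass by at most $1$. So (B1) and (B2) give
\begin{equation}\label{eq:xy}
x_j(v),\,y_j(v)\le j+12,\qquad x_j(v)+y_j(v)\ge j+13+2s_j(v).
\end{equation}
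Let $\kappa(v)$ be the number of $j>J$ with $x_j(v)\ne x_{j-1}(v)$ plus the number
of $j>J$ with $y_j(v)\ne y_{j-1}(v)$. For a function $f$ on the clean items we
write $\int f=\frac1\tau\sum_{v\text{ clean}}f(v)$.

The next lemma counts blocks, joined pairs, and merges in terms of $M$.

\begin{lemma}\label{lm:counts}
\[
\int\sum_j\Big(\frac1{x_j}+\frac1{y_j}\Big)\ge M-O(\mu),\qquad
\int\sum_j\frac1{s_j}\le 2M+O(\mu),\qquad
\int\kappa\le M+O(\mu).
\]
\end{lemma}
\begin{proof}
Consider a solid block of time $j$ and mass $w$ in which the ends of items that
are not clean have mass $w'$. Its contribution to $\int(1/x_j+1/y_j)$ is at least
$(w-w')/(w+12)\ge1-(w'+12)/w$. We discard the solid blocks with $w\le K^6$; by
Corollary~\ref{cor:count} there are $O(\mu/K^{10})$ of them.
By~\eqref{eq:unclean}, the terms $(w'+12)/w$ of the other blocks add up to at most
$(O(\mu/K^7)+12F_j)/K^6=O(\mu/K^{13})$. Thus
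$\int(1/x_j+1/y_j)\ge F_j-O(\mu/K^{10})$. There are at most $K^9$ times $j$, so
the first bound follows.

The clean items that join a given pair of solid blocks contribute at most $1$ to
$\int1/s_j$. By (B3) we get $\int1/s_j\le2F_j+F_L$. Since $LF_L=O(\mu)$, the
second bound follows.

If $x_j(v)\neq x_{j-1}(v)$, then the corresponding block of time $j$ contains at
least two solid blocks of time $j-1$, and likewise for $y_j(v)$. There are at most
$F_{j-1}-F_j$ such blocks, each of mass at most $j$. Summation by parts gives
\[
\int\kappa\le\sum_{j=J+1}^L j(F_{j-1}-F_j)\le M+JF_J=M+O(\mu). \qedhere
\]
\end{proof}

\subsection{The History of One Item}

We now bound the first sum of Lemma~\ref{lm:counts} by the other two, separately
for each item. The coefficients are chosen so that $M$ cancels.

\begin{lemma}\label{lm:item}
Every clean item satisfies
\[
\sum_j\Big(\frac1{x_j}+\frac1{y_j}\Big)\le
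\frac14\sum_j\frac1{s_j}+\frac\kappa2+1-\frac{\log_2K}{100}.
\]
\end{lemma}
\begin{proof}
Split $\{J,\dots,L\}$ into \emph{phases}, the maximal intervals on which the pair
$(x_j,y_j)$ is constant. Let the phases start at $p_1<\dots<p_r$, and put
$p_{r+1}=L+1$. Let $P_i=p_i+12$ and $\Delta_i=p_{i+1}-p_i$, and let $S_i$ be the
value of $s_j$ at the last time of phase $i$. Define
\[
\alpha_i=\frac{\Delta_i}{\Delta_i+2S_i},\qquad \beta_i=\frac{\Delta_i}{P_i}.
\]
Then $P_{i+1}=(1+\beta_i)P_i$.

Let $x,y$ be the values of $x_j,y_j$ in phase $i$. Applying~\eqref{eq:xy} at the
first and at the last time of the phase gives $x,y\le P_i$ and
$x+y\ge P_i+\Delta_i+2S_i$. Hence
\begin{equation}\label{eq:range}
\Delta_i+2S_i\le x,y\le P_i ,
\end{equation}
and so $\beta_i\le\alpha_i<1$. By convexity, $1/x+1/y$ is largest when $x$ and $y$
are the two endpoints of this range. Thus phase $i$ contributes at most
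$\alpha_i+\beta_i$ to the left side of the lemma. It contributes at least
$\Delta_i/S_i$ to $\sum_j1/s_j$. Define its \emph{slack} as
\[
g_i=\frac{\Delta_i}{4S_i}+\frac12-\alpha_i-\beta_i
=\frac{(1-2\alpha_i)^2}{2(1-\alpha_i)}+(\alpha_i-\beta_i).
\]
Both terms on the right are nonnegative.

Suppose that only one of $x_j,y_j$ changes between phases $i$ and $i+1$. We claim
that $g_i+g_{i+1}\ge1/50$. The value that does not change
satisfies~\eqref{eq:range} in both phases, so $\Delta_{i+1}+2S_{i+1}\le P_i$.
Therefore $\alpha_{i+1}\ge\Delta_{i+1}/P_i=\beta_{i+1}(1+\beta_i)$, and
$g_{i+1}\ge\beta_i\beta_{i+1}$. A phase with slack below $1/50$ has $\alpha>0.4$
and hence $\beta>0.38$. Since $0.38^2>1/50$, the two slacks cannot both be below
$1/50$. This proves the claim.

Let $q$ be the number of phase boundaries at which both values change. Then
$\kappa=r-1+q$, and the claim gives $\sum_ig_i\ge(r-1-q)/100$. It follows that
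\[
\sum_j\Big(\frac1{x_j}+\frac1{y_j}\Big)-\frac14\sum_j\frac1{s_j}
\;\le\;\frac r2-\sum_ig_i\;\le\;\frac\kappa2+\frac12-\frac{r-1}{100}.
\]
Finally, $P_{i+1}<2P_i$ and $P_{r+1}/P_1=(L+13)/(J+12)\ge K/2$, so
$r\ge\log_2K-1$.
\end{proof}

\begin{theorem}\label{thm:blocks}
There is an absolute constant $L\ge2$ such that no block system of length $L$
exists.
\end{theorem}
\begin{proof}
Take a block system of length $L=K^9$ with $K$ large. By~\eqref{eq:unclean}, the
clean items have mass at least $\mu/2$. Sum Lemma~\ref{lm:item} over these items
and apply Lemma~\ref{lm:counts}. This gives
\[
\frac\mu2\Big(\frac{\log_2K}{100}-1\Big)\le\frac{2M}4+\frac M2-M+O(\mu)=O(\mu),
\]
which is false once $K$ exceeds an absolute constant.
\end{proof}

\section{Upper Bound}\label{sec:upper}

In this section we show that a greedy run which eliminates few vertices between
checkpoints $\tau$ and $L\tau$ yields a block system. Let $L$ be the constant of
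Theorem~\ref{thm:blocks}, and put
\[
\rho=\frac1{200L^4},\qquad h=\frac{500L}{\rho},\qquad \tau_0=\max(k,2h^2).
\]
Fix a greedy run on a $k$-mesh and an integer $\tau\ge\tau_0$ with
$\nu:=n_\tau>0$. \emph{Time $j$} means checkpoint $j\tau$, for $1\le j\le L$. At
time $1$ we delete all absorbed elements, which is harmless by
Section~\ref{sec:elements}. Elements that are absorbed later are kept.

\subsection{Single and Flat Vertices}

At time $1$ we \emph{mark} every element of size greater than $h$ and every vertex
that lies in more than $h$ elements. We also mark every element that is created
after time $1$. By Lemma~\ref{lm:euler}(b), at time $1$ there are at most
$m:=26\nu/h$ marks.

The unmarked elements that contain an unmarked vertex have total size at most
$h^2\le\tau/2$. By (C2), every unmarked vertex lies in a marked element at time
$1$, and hence at all later moments. So every step removes a marked vertex or a
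marked element, and the number of marks never exceeds $m$.

Fix a time $j$. An unmarked vertex is \emph{single} if it lies in exactly one
marked element, and \emph{double} if it lies in exactly two. Draw the incidence
graph on the sphere. The drawing contains a plane multigraph whose nodes are the
marked elements and the marked vertices, and whose edges are the paths $A,v,B$,
where $v$ is a double vertex with marked elements $A$ and $B$. A double vertex is
\emph{flat} if its edge has digons on both sides. A vertex that is neither single
nor flat is \emph{exceptional}.

\begin{lemma}\label{lm:flat}
The following hold at every time $j$.
\begin{enumerate}[label=(\alph*)]
\item At most $9m$ vertices are exceptional.
\item Let $v$ be flat with marked elements $A$ and $B$. At every later time at
which $v$ remains, $A$ and $B$ have different successors.
\item Let $j\ge3$. Suppose that $f$ flat vertices have marked elements $A$ and
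$B$, and that $A\cup B$ contains $g$ single vertices. Then at least $f-2g$
vertices have $A$ and $B$ as their only active elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At most $m$ vertices are marked. If $r$ vertices lie in three or more marked
elements, then $3r\le2(r+m)$, so $r\le2m$. By Lemma~\ref{lm:euler}(c), at most
$6m$ double vertices are not flat.

For (b) and (c), consider a flat vertex $v$ with marked elements $A$ and $B$. Let
$w$ be a vertex drawn inside one of the two digons of $v$. The digon contains no
node and no edge of the multigraph. So $w$ is unmarked, is not double, and lies in
no marked element other than $A$ and $B$. Hence $w$ is a single vertex of
$A\cup B$. Every element $e\ne A,B$ that contains $v$ is unmarked and is drawn
inside one of the two digons. Each vertex of $e$ is either inside that digon, or
on its boundary and therefore in $A\cap B$. In particular, $e\subseteq A\cup B$.

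(b) Suppose that $A$ and $B$ have the same successor $C$ at a later time. Let $e$
be an element of time $j$ that contains $v$. If $e$ has been merged, then a vertex
of $e\subseteq A\cup B$ has been eliminated, so the successor of $e$ is $C$.
Otherwise $e\subseteq C$, and $e$ is absorbed. Thus $v$ lies in at most one active
element, contrary to (C2).

(c) At most $g$ of the digons between $A$ and $B$ contain a vertex, and each digon
borders two edges. So for at least $f-2g$ of the flat vertices $v$, neither digon
contains a vertex. For such a $v$, every element $e\neq A,B$ that contains $v$ is
a subset of $A\cap B$ and was already present at time $1$. By (C2) we have
$|A|+|B|>3\tau-\tau/2$. So one of $A$ and $B$ is larger than $\tau$ and was
created after time $1$. Hence every such $e$ is absorbed, and by (C2) both $A$ and
$B$ are active.
\end{proof}

\subsection{From a Run to a Block System}

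\begin{lemma}\label{lm:decay}
$n_{L\tau}\le(1-\rho/2)\,n_\tau$.
\end{lemma}
\begin{proof}
Suppose not. Let $W$ be the set of vertices that remain at time $L$ and are not
exceptional at any of the times $1,\dots,L$. Since $9Lm\le\rho\nu/2$, we have
$|W|\ge(1-\rho)\nu$. We build a block system of length $L$ on $W$, contrary to
Theorem~\ref{thm:blocks}.

For each $v\in W$ choose a marked element that contains $v$ at time $1$. At time
$j$, assign the first end of $v$ to the successor of this element. If $v$ is flat
at time $j$, assign its second end to its other marked element. The ends assigned
to one element form a block. If $v$ is single, its second end forms a block by
itself, so $v$ is thin. By Lemma~\ref{lm:flat}(b), a vertex of $W$ that is flat at
some time stays flat, and both its ends follow successors from then on. Hence
every block is contained in a block of the next time, and the two ends of an item
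are always in different blocks.

\emph{Property (B1).} The block of an element $A$ has mass $|A\cap W|/\tau$, which
is at most $j$ by (C1). All other blocks have mass $1/\tau$.

\emph{Property (B2).} Call a marked element $A$ of time $j$ \emph{dirty} if
$|A\setminus W|>\tau/20$. By Lemma~\ref{lm:euler}(a), at each time the sum of
$|A\setminus W|$ over the marked elements is at most $2(m+\rho\nu)\le4\rho\nu$. So
at each time at most $80\rho\nu/\tau$ elements are dirty, and each has at most
$L\tau$ vertices. The number of vertices that lie in a dirty element at some time
is therefore at most $80L^2\rho\nu\le|W|/L^2$. We show that every other $v\in W$
is good.

Write $a,b,s,\sigma$ for $a_j(v),b_j(v),s_j(v),\sigma_j(v)$. The marked elements
of $v$ have total size at most $\tau(a+b+1/10)$, and the unmarked ones have total
size at most $\tau/2$. By (C2),
\begin{equation}\label{eq:weak}
a+b>j-3/5 .
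\end{equation}
Now let $j\ge3$ and suppose that $v$ is not thin. Then $v$ is flat, with marked
elements $A$ and $B$, and so are all $\tau s$ items that join the same two blocks.
The set $A\cup B$ contains at most $\tau(\sigma+1/10)$ single vertices. Put
$s'=s-2\sigma-1/5$. By Lemma~\ref{lm:flat}(c), at least $\tau s'$ vertices have
$A$ and $B$ as their only active elements. If $s'>0$, then (C3) gives
$a+b-2s'>j-1/10$. If $s'\le0$, then~\eqref{eq:weak} gives $a+b-2s'>j-3/5$. In both
cases $a+b-2s>j-1-4\sigma$.

\emph{Property (B3).} The blocks of $X$ correspond to marked elements of time $j$,
and these have $c$ different successors at time $L$. Each successor arises by
contracting a connected subgraph of the incidence graph of time $j$. These $c$
subgraphs are disjoint and contain no vertex of $W$. Split each of them into
connected parts that contain exactly one member of $X$ each, and contract the
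parts. This yields at least $|X|-c$ adjacent pairs of members of $X$ with a common
successor. Next, for every joined pair of $X$, choose one item that joins it and
replace this vertex by an edge between the pair. The members of a joined pair have
different successors, so these edges are new. We have obtained a simple planar
graph on $X$. Hence there are at most $3|X|-(|X|-c)$ joined pairs.
\end{proof}

\subsection{Width, Size and Work}

\begin{theorem}\label{thm:upper}
There is an absolute constant $\varepsilon>0$ such that, for every fixed $k$,
every greedy run on a $k$-mesh with $n$ vertices has width $O(n^{1-\varepsilon})$,
size $O(n^{2-2\varepsilon})$ and work $O(n^{3-3\varepsilon})$.
\end{theorem}
\begin{proof}
Let $\delta=-\log_L(1-\rho/2)\in(0,1)$, and define $\varepsilon$ by
$1-\varepsilon=1/(1+\delta)$. Iterating Lemma~\ref{lm:decay} gives
$n_t=O(nt^{-\delta})$ for $t\ge\tau_0$. If $n_t>0$, then (C2) and
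Lemma~\ref{lm:euler}(b) give $t<13n_t$. So there is a $t^*=O(n^{1-\varepsilon})$
with $n_{t^*}=0$.

Consider a step that takes place before checkpoint $t$ and eliminates a set $Z$.
Every ordered pair of vertices of $Z$ lies in a common element, and every element
has size at most $t$. Applying Lemma~\ref{lm:euler}(b) to the distinct sets
$e\cap Z$ gives $|Z|^2\le t\cdot13|Z|$. The new element also has size at most $t$.
So every $v\in Z$ has $d(v)+1\le14t$.

Taking $t=t^*$ bounds the width. For $p\in\{1,2\}$ we sum over the values
$t=2^i\tau_0<t^*$ and get
\[
\sum_v(d(v)+1)^p\le n(14\tau_0)^p+\sum_t n_t(28t)^p
=O\big(n\,(t^*)^{p-\delta}\big)=O\big(n^{(p+1)(1-\varepsilon)}\big). \qedhere
\]
\end{proof}

Every order has size at least $n$, which gives the following.

\begin{corollary}
On planar graphs, MED and AMD are $O(n^{1-2\varepsilon})$-approximation algorithms
for the size of an elimination order.
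\end{corollary}

\section{Lower Bound}\label{sec:lower}

In this section we show that, without planarity, all four algorithms can be as bad
as possible on graphs that have an order of linear size. As in~\cite{CFF21}, we
force the algorithm to build a large clique by eliminating auxiliary vertices
first. Our graphs have constant bandwidth, and no logarithmic factor is lost.

Let $H=K_{21,21}$ and $\ell\ge5$. The graph $G_\ell$ has a \emph{link} $(x,i)$ for
every $x\in V(H)$ and $i\in\mathbb Z_\ell$, and a \emph{joint} $(e,i)$ for every
$e\in E(H)$ and $i\in\mathbb Z_\ell$. It is the union of the $4$-cliques
\[
\{(e,i),\,(e,i+1),\,(x,i),\,(y,i)\},\qquad e=xy\in E(H),\ i\in\mathbb Z_\ell .
\]
It has $n=483\ell$ vertices and maximum degree $63$. List the vertices by their
second coordinate, in the order $0,1,-1,2,-2,\dots$. Adjacent vertices are then
fewer than $3\cdot483$ positions apart, and elimination in this order preserves
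this property. So this order has width $O(1)$, size $O(n)$ and work $O(n)$.

\begin{lemma}\label{lm:joints}
In every run of MD, MED, AMD or MF on $G_\ell$, only joints are eliminated, one at
a time, until some edge of $H$ has exactly four joints left.
\end{lemma}
\begin{proof}
We use induction on the number of steps. The remaining joints of an edge $e=xy$
cut $\mathbb Z_\ell$ into intervals, which we call \emph{segments}. The current
graph is a union of cliques, one for each segment $I$ of each edge $e=xy$. This
clique consists of $\{x,y\}\times I$ and the two joints that bound $I$.

A link $(x,i)$ is adjacent to joints of exactly those edges of $H$ that meet $x$.
A joint of $e$ is adjacent to no joint of another edge, and different joints of
$e$ are adjacent to different sets of links. Hence a joint has no twin other than
itself, and every twin of $(x,i)$ has the form $(x,i')$.

Consider a joint between segments $P$ and $Q$. Its neighborhood consists of two
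disjoint cliques, of sizes $2|P|+1$ and $2|Q|+1$. Each neighbor shares exactly one
active element with the joint. So its degree, its external degree and its AMD
score all equal $2|P|+2|Q|+2$. An edge between the two cliques must join two links
with the same first coordinate, so there are at most $2|P||Q|$ such edges. Hence
eliminating the joint adds at most $(2|P|+1)(2|Q|+1)$ edges, and at least half of
this number.

Suppose that the algorithm eliminates this joint, and let $S$ be the segment on
the other side of $P$. Comparing with the joint between $S$ and $P$ gives
$|Q|\le|S|$ for the three degree rules, and $2|Q|+1\le2(2|S|+1)$ for MF. In all
cases
\begin{equation}\label{eq:local}
|Q|\le2|S| .
\end{equation}

We claim that adjacent segments $R$ and $S$ always satisfy $|R|\le8|S|$. If
$|R|>1$, then $R$ was formed from two segments $P$ and $Q$, with $P$ on the side
of $S$. At that moment the other neighbor of $P$ was a subset of $S$, so
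$|Q|\le2|S|$ by~\eqref{eq:local}. If $|P|>1$, then $P$ was formed from $P_1$ and
$P_2$, with $P_1$ on the side of $S$. Applying~\eqref{eq:local} in both directions
gives $|P_2|\le2|S|$ and $|P_1|\le2|Q|\le4|S|$. The claim follows.

Now consider a link $(x,i)$. Each of the $21$ edges at $x$ has one segment that
contains $i$. Let $\lambda$ be the length of the shortest of these segments. By
the claim, a joint that bounds it has degree at most $18\lambda+2\le20\lambda$,
and eliminating this joint adds at most
$(2\lambda+1)(16\lambda+1)\le51\lambda^2$ edges. On the other hand, for each of
the $21$ neighbors $y$ of $x$, the link has at least $\lambda$ neighbors of the
form $(y,i')$. None of them is its twin. Two of them with different $y$ are not
adjacent, because $H$ has no triangle. So the degree, the external degree and the
AMD score of the link are at least $21\lambda$, and eliminating it adds at least
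$210\lambda^2$ edges. Therefore none of the four algorithms picks a link.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a family of graphs of constant degree and constant bandwidth on which
every run of MD, MED, AMD or MF has width $\Omega(n)$, size $\Omega(n^2)$ and work
$\Omega(n^3)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lm:joints}, the run on $G_\ell$ creates a segment of length at least
$\ell/4$, and hence a clique on $c\ge\ell/2$ vertices. These vertices are later
eliminated with degrees at least $c-1,c-2,\dots,0$.
\end{proof}

\begin{corollary}
Under every tie-breaking rule, the worst-case approximation ratio of each of MD,
MED, AMD and MF is $\Theta(n)$ for the width and for the size, and $\Theta(n^2)$
for the work.
\end{corollary}

The graphs $G_\ell$ have bounded treewidth, so they exclude a fixed minor and have
separators of constant size. Thus Theorem~\ref{thm:upper} cannot follow from a
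separator theorem alone, and it fails for general minor-closed classes.

\section{Concluding Remarks}

The external degree algorithms save a polynomial factor over dense elimination on
all planar graphs, and save nothing on some graphs of constant bandwidth. We made
no attempt to optimize $\varepsilon$. Finding the correct exponent, even for the
square grid, is an open problem.

Our upper bound depends on the coefficient $2$ in (C3). For the classical rule MD
the corresponding inequality has coefficient $1$, which is too weak for
Lemma~\ref{lm:item}. We do not know whether MD or MF can produce
$n^{2-o(1)}$ fill on planar graphs. Such an example for MD would give a worst-case
explanation of Liu's observation that external degrees lead to better orders.

\end{document}
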